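# A short proof of the stable foliation theorem for traveling fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latushkin, Schnaubelt and Yang proved that, for a class of reaction–diffusion systems from combustion theory, a neighborhood of a traveling front is foliated by the stable manifolds of its translates. We give a short proof of the full theorem under the same hypotheses. On a finite time interval we compare a solution with one fixed translate of the front, chosen at the final time. A single linear estimate then yields both nonlinear stability and a Lipschitz estimate for the asymptotic phase. The stable manifolds are the level sets of this phase, and the intermediate value theorem shows that they are graphs.

## 1. Introduction

For the fronts considered here, the essential spectrum of the linearization may touch the imaginary axis. An exponential weight creates a spectral gap, but the nonlinearity need not be locally Lipschitz in the weighted space. Foliation theorems for normally hyperbolic equilibria, such as [PSW], therefore do not apply directly.

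**Previous results.** Building on [Gh], Ghazaryan, Latushkin and Schecter proved orbital stability with asymptotic phase for perturbations that are small in both the weighted and the unweighted norm [GLS1, Theorem 3.14]. Latushkin, Schnaubelt and Yang then constructed the stable foliation [LSY, Theorem 4.1]. Their proof has four parts:

1. Lipschitz estimates for the nonlinearity in both norms, through a five-term splitting;
2. a Lyapunov–Perron contraction in three norms, for each translate of the front;
3. the nonlinear stability theorem of [GLS1], which shows that the manifolds fill a neighborhood;
4. a comparison, uniform in time, of the semigroups at different translates.

I know of no other proof. The later papers [GLY, LY] concern stability in several space dimensions.

**What is new.** The contribution is a proof that needs none of these four parts. It rests on two observations.

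- If the translate is chosen at the final time $T$, the neutral component of the perturbation can be integrated backwards from $T$. This gives estimates uniform in $T$, for one solution and for the difference of two. No modulation equation or fixed point in a space of global trajectories is needed.
- The leaves have codimension one, so only a real number has to depend in a Lipschitz way on the data. The weighted norm alone controls this number. We never estimate the difference of two perturbations in the unweighted norm over long times.

Nonlinear stability is proved along the way. We also obtain the phase estimate (5) and a bi-Lipschitz chart that flattens all leaves at once. Neither is stated in [LSY].

**Credit for ideas.** Exponential weights go back to Sattinger [S]. The interplay of two norms comes from Pego and Weinstein [PW], and its combination with the triangular structure behind the front comes from [Gh, GLS1]. Viewing leaves as level sets of the phase is the classical isochron picture [Gu]. Freezing parameters at a final time is familiar from soliton stability [BP].

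## 2. Setting and results

Consider, in the frame moving with the front,

$$Y_t=AY+R(Y),\qquad A=D\partial_x^2+c\partial_x,\qquad x\in\mathbb R. \tag{1}$$

Here $D$ is a diagonal matrix with nonnegative entries and $R\in C^3(\mathbb R^n,\mathbb R^n)$. Hypotheses (H1)–(H4) below are those of [LSY].

**(H1)** Equation (1) has a stationary solution $Y_0\in C^3$ with $|Y_0(x)-Y_\pm|\le Ce^{-\omega_\pm x}$ for $\pm x\ge0$, where $\omega_-<0<\omega_+$ and $Y_-=0$.

**(H2)** In a splitting $Y=(U,V)\in\mathbb R^{n_1}\times\mathbb R^{n_2}$, we have $R(U,0)=(A_1U,0)$ for a constant matrix $A_1$.

Let $E_0$ be $H^1(\mathbb R)$ or $BUC(\mathbb R)$, with vector values and norm $|\cdot|_0$. Let $\gamma$ be a positive $C^2$ function equal to $e^{\alpha_\pm x}$ for large $\pm x$, where

$$0<\alpha_-<-\omega_-,\qquad 0\le\alpha_+<\omega_+.$$

Put $E_\alpha=\{y:\gamma y\in E_0\}$ with $|y|_\alpha=|\gamma y|_0$, and $E_\beta=E_0\cap E_\alpha$ with $|y|_\beta=\max\{|y|_0,|y|_\alpha\}$. Write

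$$Y_q=(U_q,V_q)=Y_0(\cdot-q),\qquad L_q=A+R'(Y_q),\qquad L=L_0.$$

**(H3)** On $E_\alpha$, the essential spectrum of $L$ lies in a half-plane $\operatorname{Re}\lambda\le\text{const}<0$. The only spectrum in $\operatorname{Re}\lambda\ge0$ is the simple eigenvalue $0$, with eigenfunction $Y_0'$.

By (H2), there is a constant matrix $B$ such that

$$L^-:=A+R'(0)=\begin{pmatrix}L^{(1)}&B\\0&L^{(2)}\end{pmatrix}.$$

**(H4)** On $E_0$, we have $\|e^{tL^{(1)}}\|\le C$ and $\|e^{tL^{(2)}}\|\le Ce^{-\rho t}$ for some $\rho>0$ and all $t\ge0$.

The operators $L_q$ on $E_\alpha$ are similar to $L$ by translation. Let $P_q^c$ be the spectral projection of $L_q$ onto its kernel, which is spanned by $\psi_q:=\partial_qY_q=-Y_q'$. Put $P_q^s=I-P_q^c$, and define $\ell\in E_\alpha^*$ by $P_0^cy=\ell(y)\psi_0$. Then $\ell(\psi_0)=1$ and $\ell\circ e^{tL}=\ell$.

**Quoted facts.** Besides textbook semigroup theory [P], we use two published facts. Both are also quoted, in this form, in [LSY, Section 2]. First, the derivatives of the profile decay [GLS1, Lemma 3.3]:

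$$|Y_0^{(k)}(x)|\le Ce^{-\omega_\pm x}\qquad(\pm x\ge0,\ k=1,2,3). \tag{2}$$

Second, (H3) implies linear decay ([GLS1, Lemma 3.13]; see also [GLS2]). There is $\nu>0$ with $\sup\{\operatorname{Re}\lambda:0\ne\lambda\in\operatorname{Sp}L\}<-\nu$, and for any such $\nu$,

$$\|e^{tL}P_0^s\|_{\mathcal B(E_\alpha)}\le Ce^{-\nu t}\qquad(t\ge0). \tag{3}$$

Fix any $\omega$ with $0<\omega<\min\{\rho,\nu\}$. Let $\mathbb B_r=\{Y_0+y:|y|_\beta\le r\}$, and let $Y(t;Z)$ be the mild solution of (1) with initial value $Z$. For a continuous function $w=(u,v):[0,\infty)\to E_\beta$, put

$$N(w)=\sup_{t\ge0}\max\{e^{\omega t}|w(t)|_\alpha,\ |w(t)|_0,\ e^{\omega t}|v(t)|_0\}.$$

We write $N_T(w)$ for the same supremum over $[0,T]$.

**Theorem 1 (stable foliation).** *Assume (H1)–(H4). There are constants $b,C>0$ and $K\ge1$, and maps*

$$\phi_q:\{z\in\operatorname{ran}P_q^s:|z|_\beta\le b\}\to\operatorname{ran}P_q^c\qquad(|q|\le b)$$

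*with $\phi_q(0)=0$, for which the following holds. Let*

$$q_0,\delta\in(0,b],\qquad 0<\delta_0\le\delta/K,\qquad 0<\eta\le\min\{q_0,\delta_0\}/K,$$

*and for $|q|\le q_0$ put*

$$\mathcal M_q^s=\{Y_q+z+\phi_q(z):z\in\operatorname{ran}P_q^s,\ |z|_\beta\le\delta_0\}\cap\mathbb B_\eta.$$

**(i)** *The maps $\phi_q$ are Lipschitz in $E_\beta$, so each $\mathcal M_q^s$ is a Lipschitz manifold. If $Z\in\mathcal M_q^s$ and $Y(t;Z)\in\mathbb B_\eta$ for some $t\ge0$, then $Y(t;Z)\in\mathcal M_q^s$.*

**(ii)** *For $Z\in\mathcal M_q^s$, the solution $Y(t;Z)=(U(t),V(t))$ is global. For all $t\ge0$ it satisfies $|Y(t;Z)-Y_q|_\beta\le\delta$ and*

$$\begin{aligned}
&\text{(a)}\quad |Y(t;Z)-Y_q|_\alpha\le Ce^{-\omega t}|Z-Y_q|_\beta,\\
&\text{(b)}\quad |U(t)-U_q|_0\le C|Z-Y_q|_\beta,\\
&\text{(c)}\quad |V(t)-V_q|_0\le Ce^{-\omega t}|Z-Y_q|_\beta.
\end{aligned}$$

**(iii)** *If $Z\in\mathbb B_\eta$ and its solution satisfies (a)–(c), or merely $|Y(t;Z)-Y_q|_\alpha\to0$, then $Z\in\mathcal M_q^s$.*

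**(iv)** *The sets $\mathcal M_q^s$, $|q|\le q_0$, are pairwise disjoint and their union is $\mathbb B_\eta$.*

**(v)** *For each $z_0$ with $|z_0|_\beta\le\delta_0$, the map $q\mapsto\phi_q(P_q^sz_0)$ is Lipschitz from $[-q_0,q_0]$ to $E_\beta$.*

**(vi)** *Let $z\in\operatorname{ran}P_q^s$ with $|z|_\beta\le\delta_0$, and let $F_q(w)=R(Y_q+w)-R(Y_q)-R'(Y_q)w$. The Lyapunov–Perron equation*

$$w(t)=e^{tL_q}z+\int_0^te^{(t-\tau)L_q}P_q^sF_q(w(\tau))\,d\tau-\int_t^\infty P_q^cF_q(w(\tau))\,d\tau \tag{LP}$$

*has exactly one solution with $N(w)\le\delta$, and this solution has $w(0)=z+\phi_q(z)$.*

Items (i)–(v) are [LSY, Theorem 4.1], with "sufficiently small" made explicit. In (b) and (c) we correct a misprint in the arXiv version, where the front is subtracted twice. Item (vi) shows that our manifolds are the ones defined there.

Theorem 1 will follow from the next proposition. Its first assertion recovers the stability result of [GLS1].

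**Proposition 2 (asymptotic phase).** *There are $r_0,C>0$ such that for each $Z\in\mathbb B_{r_0}$ the solution is global, and there is a unique number $\Theta(Z)$ with*

$$N\big(Y(\cdot\,;Z)-Y_{\Theta(Z)}\big)\le C|Z-Y_{\Theta(Z)}|_\beta. \tag{4}$$

*Moreover, for $0<r\le r_0$ and $Z,\bar Z\in\mathbb B_r$,*

$$|\Theta(Z)-\Theta(\bar Z)-\ell(Z-\bar Z)|\le Cr\,|Z-\bar Z|_\alpha. \tag{5}$$

## 3. Elementary estimates

Constants $C$ depend only on the objects in (H1)–(H4) and on $\omega$. Shifts $q,\bar q$ lie in $[-1,1]$.

**Products.** If $E_0=BUC$, let $\|f\|_*=\|f\|_\infty$ for $f\in BUC$. If $E_0=H^1$, let $\|f\|_*=\|f\|_\infty+\|f'\|_{L^2}$. In both cases,

$$\|f\|_*\le C|f|_0,\qquad |fy|_\kappa\le C\|f\|_*|y|_\kappa\qquad(\kappa\in\{0,\alpha\}).$$

For $H^1$ this follows from the product rule and the embedding $H^1\subset L^\infty$. By the chain rule, composition with a $C^1$ function, such as $R'$ or $R''$, maps $\|\cdot\|_*$-bounded sets to $\|\cdot\|_*$-bounded sets. Now

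$$[R'(X+f)-R'(X)]y=\int_0^1R''(X+sf)(f,y)\,ds,$$

and the bilinear form takes the same value at $(f,y)$ and at $(\gamma^{-1}f,\gamma y)$. So for $X,f$ in a fixed $\|\cdot\|_*$-bounded set,

$$|[R'(X+f)-R'(X)]y|_\kappa\le C\|f\|_*\,|y|_\kappa, \tag{6}$$

$$|[R'(X+f)-R'(X)]y|_0\le C\|\gamma^{-1}f\|_*\,|y|_\alpha. \tag{7}$$

**Translates.** By (H1), (2) and the bounds on $\alpha_\pm$, the quantities $\|Y_q\|_*$, $\|\gamma^{-1}Y_q\|_*$, $|Y_q'|_\beta$ and $|Y_q''|_\beta$ are bounded uniformly in $q$. Integrating in $q$ gives

$$|Y_q-Y_{\bar q}|_\beta+|\psi_q-\psi_{\bar q}|_\beta\le C|q-\bar q|. \tag{8}$$

Hence $q\mapsto\ell(Y_q-Y_0)$ has derivative $\ell(\psi_q)=1+O(|q|)$, and

$$|\ell(Y_q-Y_{\bar q})-(q-\bar q)|\le C(|q|+|\bar q|)\,|q-\bar q|. \tag{9}$$

Fix an interval $J$ around $0$ on which this derivative is at least $1/2$.

**Projections.** By similarity, the resolvents of $L_q$ on $E_\alpha$ are bounded uniformly in $q$ on a small circle around $0$. By (6) and (8), $\|L_q-L_{\bar q}\|_{\mathcal B(E_\alpha)}\le C|q-\bar q|$. Integrating the resolvent identity over the circle gives

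$$\|P_q^s-P_{\bar q}^s\|_{\mathcal B(E_\alpha)}\le C|q-\bar q|. \tag{10}$$

Since $|\psi_q|_\alpha$ is bounded below and $|\psi_q|_\beta$ is bounded above, every $y\in E_\beta$ decomposes as

$$y=P_q^sy+s\psi_q,\qquad |P_q^sy|_\beta+|s|\le C|y|_\beta. \tag{11}$$

**Solutions.** The operator $A$ generates consistent $C_0$-semigroups on $E_0$, $E_\alpha$ and $E_\beta$, given by heat kernels and translations. By the product estimates, $y\mapsto R(Y_0+y)-R(Y_0)$ is Lipschitz on bounded subsets of $E_0$ and of $E_\beta$. Thus mild solutions of (1) are unique in $Y_0+E_0$. They exist locally in $Y_0+E_\beta$ and continue as long as $|Y(t)-Y_0|_\beta$ stays bounded [P, Theorem 6.1.4].

In Duhamel's formula, a bounded linear term may be moved between the generator and the forcing. So if $Y$ is such a solution and $q$ is fixed, then $w=Y-Y_q$ is a mild solution of both

$$\begin{aligned}
w_t&=Lw+G_q(w),& G_q(w)&:=R(Y_q+w)-R(Y_q)-R'(Y_0)w,\\
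w_t&=L^-w+H_q(w),& H_q(w)&:=R(Y_q+w)-R(Y_q)-R'(0)w.
\end{aligned}$$

Neither linear part depends on $q$.

**Lemma 3.** *Let $w=(u,v)$ and $\bar w$ lie in $E_\beta$, and let $|q|,|\bar q|,|w|_0,|\bar w|_0\le\mu\le1$. Then*

$$|G_q(w)-G_{\bar q}(\bar w)|_\alpha\le C\mu|w-\bar w|_\alpha+C|q-\bar q|\,|\bar w|_\alpha, \tag{12}$$

$$|H_q(w)|_0\le C|w|_\alpha+C\mu|v|_0. \tag{13}$$

*In particular, $|G_q(w)|_\alpha\le C\mu|w|_\alpha$.*

*Proof.* For (12), apply (6) and (8) to the identities

$$\begin{aligned}
G_q(w)-G_q(\bar w)&=\int_0^1[R'(Y_q+\bar w+s(w-\bar w))-R'(Y_0)](w-\bar w)\,ds,\\
G_q(\bar w)-G_{\bar q}(\bar w)&=\int_0^1[R'(Y_q+s\bar w)-R'(Y_{\bar q}+s\bar w)]\bar w\,ds.
\end{aligned}$$

By (H2), $R(0)=0$ and $R(u,0)=R'(0)(u,0)$. Therefore

$$H_q(w)=\int_0^1[R'(Y_q+sw)-R'(sw)]w\,ds+\int_0^1[R'(u,sv)-R'(0)](0,v)\,ds.$$

Indeed, the first integral equals $R(Y_q+w)-R(Y_q)-R(w)$ and the second equals $R(w)-R'(0)w$. Apply (7) to the first and (6) to the second to get (13). ∎

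For a continuous function $y:[0,T]\to E_\kappa$, put

$$[y]_\kappa=\max_{0\le t\le T}e^{\omega t}|y(t)|_\kappa.$$

**Lemma 4.** *Let $f\in C([0,T],E_\alpha)$, and let $d$ be a mild solution of $d_t=Ld+f$ with $\ell(d(T))=0$. Then, with $C$ independent of $T$,*

$$|\ell(d(0))|\le C[f]_\alpha,\qquad [d]_\alpha\le C|d(0)|_\alpha+C[f]_\alpha.$$

*Proof.* Since $\ell\circ e^{tL}=\ell$, we have $\ell(d(t))=-\int_t^T\ell(f(\tau))\,d\tau$. Hence $|\ell(d(t))|\le Ce^{-\omega t}[f]_\alpha$. By (3),

$$|P_0^sd(t)|_\alpha\le Ce^{-\nu t}|d(0)|_\alpha+C[f]_\alpha\int_0^te^{-\nu(t-\tau)}e^{-\omega\tau}\,d\tau.$$

Now use $\omega<\nu$ and $d=P_0^sd+\ell(d)\psi_0$. ∎

## 4. Proof of Proposition 2

Let $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is small enough for the finitely many absorptions below. No constant $C$ depends on $\varepsilon$ or $T$.

**Step 1: one solution.** Suppose that $Y(t)=Y(t;Z)$ stays in $\mathbb B_\varepsilon$ for $0\le t\le T$. By the choice of $J$, there is exactly one $q=q(T)\in J$ with

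$$\ell(Y(T)-Y_q)=0,$$

and $|q|\le C\varepsilon$. We keep this $q$ fixed on all of $[0,T]$ and put $w=(u,v)=Y-Y_q$. Then $|w(t)|_\beta\le C\varepsilon$, so Lemma 3 applies with $\mu=C\varepsilon$.

Lemma 4, applied to $w_t=Lw+G_q(w)$, gives $[w]_\alpha\le C|w(0)|_\alpha+C\varepsilon[w]_\alpha$. Hence

$$[w]_\alpha\le C|w(0)|_\alpha\le C\varepsilon. \tag{14}$$

Next write $H_q(w)=(h_1,h_2)$, so that

$$v_t=L^{(2)}v+h_2,\qquad u_t=L^{(1)}u+Bv+h_1.$$

Duhamel's formula, (H4), (13) and $0<\omega<\rho$ give

$$\begin{aligned}
{}[v]_0&\le C|v(0)|_0+C[w]_\alpha+C\varepsilon[v]_0,\\
|u(t)|_0&\le C|u(0)|_0+C\big([v]_0+[w]_\alpha\big)\int_0^te^{-\omega\tau}\,d\tau.
\end{aligned}$$

Absorbing $C\varepsilon[v]_0$ and using (14), we obtain

$$N_T(Y-Y_q)\le C|Z-Y_q|_\beta. \tag{15}$$

**Step 2: two solutions.** Suppose that $Y(t;\bar Z)$ also stays in $\mathbb B_\varepsilon$ on $[0,T]$, and define $\bar q$ and $\bar w$ in the same way. Then $d=w-\bar w$ satisfies

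$$d_t=Ld+f,\qquad f=G_q(w)-G_{\bar q}(\bar w),\qquad \ell(d(T))=0.$$

By (12), by (14) for $\bar w$, and then by Lemma 4,

$$[f]_\alpha\le C\varepsilon\big([d]_\alpha+|q-\bar q|\big)\le C\varepsilon\big(|d(0)|_\alpha+[f]_\alpha+|q-\bar q|\big).$$

Absorb $C\varepsilon[f]_\alpha$. Since $d(0)=Z-\bar Z-(Y_q-Y_{\bar q})$, Lemma 4 and (8) give

$$|\ell(d(0))|\le C[f]_\alpha\le C\varepsilon\big(|Z-\bar Z|_\alpha+|q-\bar q|\big).$$

By (9), the same bound holds for $|q-\bar q-\ell(Z-\bar Z)|$. It follows first that $|q-\bar q|\le C|Z-\bar Z|_\alpha$, and then that

$$|q-\bar q-\ell(Z-\bar Z)|\le C\varepsilon|Z-\bar Z|_\alpha. \tag{16}$$

**Step 3: the limit $T\to\infty$.** Take $\bar Z=Y_0$ in Step 2, so that $\bar q=0$. This gives $|q|\le C|Z-Y_0|_\alpha$. Together with (8) and (15), it yields

$$|Y(t)-Y_0|_\beta\le C_*|Z-Y_0|_\beta\qquad(0\le t\le T),$$

where $C_*\ge1$ is independent of $\varepsilon$ and $T$.

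Let $r\le r_0:=\varepsilon_0/(2C_*)$ and $\varepsilon=2C_*r$. A solution starting in $\mathbb B_r$ cannot reach the boundary of $\mathbb B_\varepsilon$, because at the first such time its distance from $Y_0$ would be at most $\varepsilon/2$. So it is global, and Steps 1 and 2 apply for every $T$.

Let $q_\infty$ be a limit point of the bounded function $q(T)$ as $T\to\infty$. Passing to the limit in (15) at each fixed $t$, using (8), gives

$$N(Y-Y_{q_\infty})\le C|Z-Y_{q_\infty}|_\beta.$$

In particular, $|Y(t)-Y_{q_\infty}|_\alpha\to0$. Different shifts give different translates, because $Y_0$ is nonconstant and has limits at $\pm\infty$. So $q_\infty$ is the only shift with this property, and $q(T)\to q_\infty=:\Theta(Z)$. This proves (4). Letting $T\to\infty$ in (16) proves (5). ∎

## 5. Proof of Theorem 1

By Proposition 2, $\Theta(Z)$ is the unique $q$ with $|Y(t;Z)-Y_q|_\alpha\to0$. In particular, $\Theta(Y_q)=q$ for small $q$. By (5), $\Theta$ is Lipschitz with respect to $|\cdot|_\alpha$.

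**The level sets are graphs.** Fix a small $r\le r_0$, and then a small $a>0$, such that $Y_q+z+s\psi_q\in\mathbb B_r$ whenever $|q|,|z|_\beta,|s|\le a$. Here $z\in E_\beta$ need not lie in $\operatorname{ran}P_q^s$. On this set define the real function

$$g(q,z,s)=\Theta(Y_q+z+s\psi_q)-q.$$

Then $g(q,0,0)=0$. By (5) and (8), $g$ is Lipschitz with respect to $|q|+|z|_\alpha+|s|$. For $s>\bar s$, (5) gives

$$g(q,z,s)-g(q,z,\bar s)\ge\big(\ell(\psi_q)-Cr|\psi_q|_\alpha\big)(s-\bar s)\ge\tfrac12(s-\bar s), \tag{17}$$

provided $r$ and $a$ were chosen small enough.

Choose $a_1\in(0,a]$ so that $|g(q,z,0)|\le a/2$ for $|q|\le a$ and $|z|_\beta\le a_1$. For such $q$ and $z$, (17) and the intermediate value theorem give exactly one zero $s=\sigma(q,z)$ of $g(q,z,\cdot)$ in $[-a,a]$. Clearly $\sigma(q,0)=0$. Writing $\bar\sigma=\sigma(\bar q,\bar z)$, we also get from (17) that

$$|\sigma(q,z)-\bar\sigma|\le2|g(q,z,\bar\sigma)-g(\bar q,\bar z,\bar\sigma)|\le C\big(|q-\bar q|+|z-\bar z|_\alpha\big). \tag{18}$$

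For $z\in\operatorname{ran}P_q^s$ with $|z|_\beta\le a_1$, define

$$\phi_q(z)=\sigma(q,z)\psi_q.$$

By (11), we can choose $b\in(0,\min\{a_1,1\}]$ so that every $y$ with $|y|_\beta\le b$ has the form $P_q^sy+s\psi_q$ with $|P_q^sy|_\beta\le a_1$ and $|s|\le a$. Uniqueness of the zero then gives

$$\Theta(Y_q+y)=q\iff P_q^cy=\phi_q(P_q^sy)\qquad(|q|,|y|_\beta\le b). \tag{19}$$

**The leaves are the level sets.** Take $K$ larger than the finitely many constants $C$ below, none of which depends on $q_0,\delta,\delta_0,\eta$. If $Z\in\mathbb B_\eta$ and $q=\Theta(Z)$, then (5), (8) and (11) give

$$|q|+|Z-Y_q|_\beta+|P_q^s(Z-Y_q)|_\beta\le C\eta\le\min\{q_0,\delta_0\}. \tag{20}$$

By (19), $Z\in\mathcal M_q^s$. Conversely, $\Theta=q$ on $\mathcal M_q^s$ by the definition of $\sigma$. Thus

$$\mathcal M_q^s=\{Z\in\mathbb B_\eta:\Theta(Z)=q\}. \tag{21}$$

**(i)** The Lipschitz property follows from (18). Invariance follows from (21), since the solutions starting at $Z$ and at $Y(t;Z)$ have the same limit.

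**(ii)** By (21), estimates (a)–(c) follow from (4). With (20), the same bound gives $|Y(t;Z)-Y_q|_\beta\le C\eta\le\delta$.

**(iii)** Convergence to $Y_q$ means that $\Theta(Z)=q$, so (21) applies.

**(iv)** The level sets in (21) are disjoint. They cover $\mathbb B_\eta$ because $|\Theta|\le q_0$ there, by (20).

**(v)** By (11), $|P_q^sz_0|_\beta\le C\delta_0\le b$. The map $q\mapsto\sigma(q,P_q^sz_0)\psi_q$ is Lipschitz into $E_\beta$ by (8), (10) and (18).

**(vi)** Suppose that $N(w)\le\delta$. Then $|w(t)|_\alpha$ decays exponentially, and by (6) so does $|F_q(w(t))|_\alpha$. For such $w$, equation (LP) holds if and only if $Y_q+w$ solves (1) and $P_q^sw(0)=z$. To see this, split Duhamel's formula for $w_t=L_qw+F_q(w)$ with the two projections. Its $P_q^s$ part, with $P_q^sw(0)=z$, is the $P_q^s$ part of (LP). Its $P_q^c$ part is

$$P_q^cw(t)=P_q^cw(0)+\int_0^tP_q^cF_q(w(\tau))\,d\tau,$$

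which is equivalent to the $P_q^c$ part of (LP) because $P_q^cw(t)\to0$.

Now $w=Y(\cdot\,;Y_q+z+\phi_q(z))-Y_q$ satisfies $N(w)\le C\delta_0\le\delta$ by (4) and (18), so it solves (LP). Any solution of (LP) with $N(w)\le\delta$ has $|w(0)|_\beta\le b$ and $\Theta(Y_q+w(0))=q$. By (19), $w(0)=z+\phi_q(z)$, and this initial value determines $w$. ∎

**Remark (a foliation chart).** Put

$$\chi(Z)=P_0^s(Z-Y_0)+\Theta(Z)\psi_0=Z-Y_0+\big(\Theta(Z)-\ell(Z-Y_0)\big)\psi_0.$$

By (5), for small $r$ the last term has Lipschitz constant at most $1/2$ on $\mathbb B_r$ in the norm $|\cdot|_\beta$. So $\chi$ is a bi-Lipschitz homeomorphism from the interior of $\mathbb B_r$ onto an open subset of $E_\beta$. Since $\ell\circ\chi=\Theta$, it carries the leaves into the parallel hyperplanes $\{\ell=q\}$.
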